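\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks[2]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\tT}{\widetilde{\mathrm T}^*}
\newcommand{\wt}{\operatorname{wt}}
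\newcommand{\supp}{\operatorname{supp}}
\newcommand{\weyl}{\mathsf W}
\newcommand{\rR}{\mathrm R}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfj}{\mathbf j}
\newcommand{\bfv}{\mathbf v}
\newcommand{\qA}{\mathrm A}
\newcommand{\Gup}{\mathrm G^{\mathrm{up}}}
\newcommand{\PBW}{\mathrm{PBW}}
\newcommand{\STR}{\mathrm{STR}}
\newcommand{\gL}{\mathrm g^{\mathrm L}}
\newcommand{\gR}{\mathrm g^{\mathrm R}}
\newcommand{\LB}{\widetilde B}
\newcommand{\tU}{\widetilde\Upsilon}
\newcommand{\qmD}{\mathsf D}
\newcommand{\qmC}{\mathrm C}
\newcommand{\sB}{\mathsf B}
\newcommand{\fz}{\mathsf c}
\newcommand{\eqfr}{\equiv_{\mathrm{fr}}}
\newcommand{\cdual}{\mathcal D}
\newcommand{\PD}{\varrho}
\newcommand{\DT}{\mathrm{DT}}

\title[General similarity maps and quantum twists]{General similarity maps and the periods of quantum twists}
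\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 05E10, 13F60}
\keywords{crystals, similarity maps, quantum twist automorphism, localized crystals, periodicity}

\begin{document}

\begin{abstract}
We attach an embedding of crystals to every linear map of weight lattices
that preserves dominant weights and Weyl group orbits and kills no simple
root. We prove that these embeddings extend to localized crystals and
commute with quantum twists. This removes the orthogonality and positivity
hypotheses from a theorem of Jung, and we prove a converse for maps that are
blockwise linear in PBW coordinates. When all multiplicities are positive,
one twist is periodic modulo frozen variables if and only if the other is,
and the ratio of the periods divides $6$. For Kashiwara's similarity maps it
divides $2$. Both bounds are sharp. We also show that the period depends
only on the underlying Coxeter group element.
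\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a symmetrizable Kac--Moody algebra $\g$ with finite index set $I$,
weight lattice $P$ and Weyl group $\weyl$. Each $v\in\weyl$ determines a
quantum unipotent coordinate ring $\qA_q(\n(v))$ \cite{Kimura12}. Inverting
its frozen minors gives the quantum coordinate ring of a unipotent cell. On
this ring Kimura and Oya \cite{KiOy21} defined the quantum twist
automorphism $\eta_v$, which permutes the upper global basis. The basis is
indexed by the localized crystal $\LB(v)$ of Jung and Park \cite{JP25}, so
$\eta_v^{-1}$ gives a permutation $\cdual_v$ of $\LB(v)$. Its order modulo
frozen variables is the \emph{period} $\PD(v)$.

Let $\g'$ be a second such algebra, with index set $J$, weight lattice $P'$
and Weyl group $\weyl'$. Kashiwara's similarity map
$B'(\infty)\to B(\infty)$ \cite{K96} is built from a partition
$I=\bigsqcup_{j\in J}F_j$ and multiplicities $m_i$. It requires the indices
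in each fiber $F_j$ to be mutually orthogonal and every $m_i$ to be
positive. It comes with a homomorphism $\Theta\colon\weyl'\to\weyl$.
Jung \cite[Theorem~4.2]{Jung26} extended it to a map
$\tU\colon\LB'(w)\to\LB(\Theta(w))$ and proved that
\begin{equation}\label{eq:intro-main}
\tU\circ\cdual_w=\cdual_{\Theta(w)}\circ\tU .
\end{equation}
It follows that $\PD(w)$ divides $\PD(\Theta(w))$ when the latter is finite
\cite[Corollary~4.5]{Jung26}. For admissible group actions, Jung and Oh
\cite{JO26} showed that folding homomorphisms of commutative cluster
algebras, which go in the opposite direction, commute with twists as well.

In this paper we determine the range of validity of \eqref{eq:intro-main}
and compare the two periods in both directions. We call a linear map
$\iota\colon P'\to P$ a \emph{similarity} if it kills no simple root and
\[
\iota(\lambda)\text{ is dominant},\qquad
\iota(\weyl'\lambda)\subset\weyl\,\iota(\lambda)
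\qquad\text{for every dominant }\lambda\in P'.
\]
A similarity still has fibers, multiplicities and a homomorphism $\Theta$
(Lemma~\ref{lem:structure}). However, a fiber may now be any diagram of
finite type, and multiplicities may vanish. Examples include
$C_n\to A_{2n}$, $A_{n-1}\to A_{dn-1}$ and $F_4\to E_8$.

For every similarity we construct an injection
$\Upsilon\colon B'(\infty)\to B(\infty)$ (Theorem~\ref{thm:Upsilon}).
Our main result, Theorem~\ref{thm:main}, is that it extends to localized
crystals and satisfies \eqref{eq:intro-main}. The extension is linear in
the PBW, string, and left and right $g$-vector parametrizations. Three
different linear maps occur, and they coincide in the setting of
\cite{Jung26}. Theorem~\ref{thm:converse} is a converse. If the diagram of
$\g'$ has no isolated vertex, then a family of maps that is blockwise linear
in PBW coordinates and satisfies \eqref{eq:intro-main} comes from a
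similarity.

The construction follows Kashiwara's use of tensor products in \cite{K96},
and we deduce \eqref{eq:intro-main} from the parametrizations as in
\cite{Jung26}. Both papers rely on the commutation of the crystal operators
in a fiber. In its place we replace each arrow of a crystal by a whole finite
crystal, and we use a parabolic formula for Saito reflections. For diagram
automorphisms, whose orbits may have components of type $A_2$, the map on
$B(\infty)$ goes back to Naito and Sagaki \cite{NS04}. Homomorphisms of the
form $\Theta$ are familiar from \cite{How80,Muh93}.

We call a similarity \emph{regular} if all multiplicities are positive.
For a regular similarity, Theorem~\ref{thm:ratio} states that $\PD(w)$ is
finite if and only if $\PD(\Theta(w))$ is finite, and that in this case
\[
\frac{\PD(\Theta(w))}{\PD(w)}\in
\begin{cases}
\{1,2\}&\text{for Kashiwara's similarity maps},\\
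\{1,2,3,6\}&\text{in general}.
\end{cases}
\]
All these values occur, and the equivalence fails without regularity
(Example~\ref{ex:sharp}). The proof uses a theorem of Shen and Weng
\cite{SW21}, cyclic coverings of Dynkin diagrams, and the following
obstruction (Theorem~\ref{thm:obstruction}). If a reduced expression of $v$
has a subword $(i,i',i,i')$ with $s_is_{i'}$ of infinite order, then
$\PD(v)=\infty$. Our proof of the obstruction is inspired by the subadditive
labelings of Galashin and Pylyavskyy \cite{GP19}. As an application,
$\PD(v)$ depends only on the Coxeter system and on $v$
(Corollary~\ref{cor:Coxeter}). In particular, types $B_n$ and $C_n$ have the
same period for every Weyl group element. For one family of elements, this
equality is part of \cite[Theorem~5.1]{Jung26}.

Section~\ref{sec:prelim} fixes notation and describes all similarities.
The map $\Upsilon$ is constructed in Section~\ref{sec:map}.
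Section~\ref{sec:twist} contains the main theorem and its converse.
The obstruction is proved in Section~\ref{sec:periods}, and the periods are
compared in Section~\ref{sec:ratio}.

\section{Crystal bases and similarities of Cartan data}\label{sec:prelim}

\subsection{PBW and string data}

Our conventions are those of \cite{Jung26}. The Cartan datum of $\g$ has
matrix $A=(a_{i,i'})$, simple roots $\alpha_i$, simple coroots $h_i$,
fundamental weights $\Lambda_i$, dominant weights $P^+$, and an invariant
form with $(\alpha_i,\alpha_i)\in2\Z_{>0}$. For $K\subset I$ we write
$\weyl_K$ for the parabolic subgroup. If it is finite, $w_K$ is its longest
element and $w_K\alpha_i=-\alpha_{i^*}$ for $i\in K$. The set of reduced
expressions of $v$ is $\rR(v)$. Subwords need not be consecutive.

In a tensor product of crystals, $\tf_i$ acts on the first factor of
$b_1\otimes b_2$ if $\varphi_i(b_1)>\ep_i(b_2)$ and on the second otherwise,
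and
\[
\ep_i(b_1\otimes b_2)=\max\{\ep_i(b_1),\ \ep_i(b_2)-\langle h_i,\wt b_1\rangle\}.
\]
The crystal $B(\infty)$ has highest element $\one$ and Kashiwara involution
$*$. For $\lambda\in P^+$ we identify $B(\lambda)$ with the set of
$b\in B(\infty)$ such that $\ep_i^*(b)\le\langle h_i,\lambda\rangle$ for all
$i$ \cite[Proposition~8.2]{K95}. This preserves $\te_i$ and $\ep_i$. The
embedding $B(\lambda+\mu)\to B(\lambda)\otimes B(\mu)$ then sends
$b\in B(\lambda)$ to $b\otimes\one$. We let $\fz^v(\lambda)\in B(\infty)$ be
the element of $B(\lambda)$ of extremal weight $v\lambda$. Its upper global
basis element is the minor $\qmD(v\lambda,\lambda)$.

The extended Saito reflection \cite{Sai94} is
\[
\tT_i(b)=(\tf_i^*)^{\varphi_i(c)}\,\te_i^{\max}c,
\qquad\text{where }c=(\te_i^*)^{\max}b .
\]
Here $\varphi_i(c)\ge0$ because $\ep_i^*(c)=0$. Let
$\bfi=(i_1,\dots,i_L)\in\rR(v)$, and let $B(v)\subset B(\infty)$ index the
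upper global basis of $\qA_q(\n(v))$. Put $b_0=b$ and
$b_r=\tT_{i_r}(b_{r-1})$. Then $b\in B(v)$ if and only if $b_L=\one$, and in
that case $\PBW_\bfi(b)=(\ep_{i_r}^*(b_{r-1}))_{r}$; see \cite{K17} and
\cite[Section~2.1]{Jung26}. The string datum $\STR_\bfi(b)$ is defined in
the same way, with $\te_{i_r}^{\max}$ and $\ep_{i_r}$ in place of
$\tT_{i_r}$ and $\ep_{i_r}^*$. By \cite[Corollary~6.4]{Kimura12} and the
definition of extremal elements,
\begin{equation}\label{eq:frozen-data}
\PBW_\bfi(\fz^v(\lambda))_r=\langle h_{i_r},\lambda\rangle,\qquad
\STR_\bfi(\fz^v(\lambda))_r=\langle h_{i_r},s_{i_{r+1}}\cdots s_{i_L}\lambda\rangle .
\end{equation}
Suppose that $\g$ has finite type, $v=w_I$ and
$\PBW_\bfi(b)=(p_1,\dots,p_L)$. The description of the crystal operators on
PBW data \cite{Lus90,Sai94} gives
\begin{equation}\label{eq:rotate}
\PBW_{(i_2,\dots,i_L,i_1^*)}\bigl(\tf_{i_1}^{\,n}\,\tT_{i_1}b\bigr)=(p_2,\dots,p_L,n).
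\end{equation}

\subsection{Localized crystals}

Assume that $\supp(v)=I$. The localized crystal $\LB(v)$ consists of the
formal products $b\cdot\fz^v(\lambda)$ with $b\in B(v)$ and $\lambda\in P$,
subject to the identifications of \cite[Section~2]{JP25}. We write $\Gup(x)$
for the basis element indexed by $x\in\LB(v)$. Using \eqref{eq:frozen-data}
for all $\lambda\in P$, the maps $\PBW_\bfi$ and $\STR_\bfi$ extend
additively to bijections $\LB(v)\to\Z^L$
\cite[Section~2 and Remark~3.2]{JP25}. One has
$\wt x=-\sum_r\STR_\bfi(x)_r\,\alpha_{i_r}$.

Let $r^+$ be the next position of the letter $i_r$ in $\bfi$, or $L+1$ if
there is none. We call $r$ \emph{mutable} if $r^+\le L$ and \emph{frozen}
otherwise. Define automorphisms of $\Z^L$ by
\[
(N_\bfi\bfa)_r=a_r-a_{r^+},\qquad
(M_\bfi\bfa)_r=\sum_{p\ge r}a_p\langle h_{i_r},s_{i_{r+1}}\cdots s_{i_p}\Lambda_{i_p}\rangle,
\]
where $a_{L+1}=0$. By \cite[Proposition~3.1 and Theorem~3.3(iv)]{JP25}, the
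right and left $g$-vectors and the twist satisfy
\begin{equation}\label{eq:JP}
\gR_\bfi=N_\bfi\,\PBW_\bfi,\qquad
\gL_\bfi=M_\bfi^{-1}\,\STR_\bfi,\qquad
\gL_\bfi(\cdual_vx)=-\gR_\bfi(x).
\end{equation}
Moreover $\wt(\cdual_vx)=-\wt x$ and
$\cdual_v(x\cdot\fz^v(\lambda))=\cdual_v(x)\cdot\fz^v(-\lambda)$
\cite[Theorem~6.1]{KiOy21}.

We write $x\eqfr x'$ if $x=x'\cdot\fz^v(\lambda)$ for some $\lambda$.
Equivalently, the right (or the left) $g$-vectors of $x$ and $x'$ agree at
all mutable positions. The period $\PD(v)$ is the least $m>0$ such that
$\cdual_v^m(x)\eqfr x$ for all $x$, or $\infty$ if there is none. These
crystals and twists depend only on the Cartan matrix, not on the choice of
$P$.

\subsection{Similarities}

Objects attached to $\g'$ carry a prime.

\begin{definition}
A \emph{similarity} is a linear map $\iota\colon P'\to P$ such that
$\iota(\alpha'_j)\ne0$ for all $j\in J$, and such that
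$\iota(\lambda)\in P^+$ and $\iota(\weyl'\lambda)\subset\weyl\iota(\lambda)$
for all $\lambda\in P'^+$.
\end{definition}

For a similarity $\iota$ put $\lambda_j=\iota(\Lambda'_j)$,
$\beta_j=\iota(\alpha'_j)$, and
\[
I_0=\{i\mid h_i\circ\iota=0\},\qquad
F_j=\{i\mid h_i\circ\iota=m_ih'_j\text{ for some }m_i>0\}.
\]
Set $m_i=0$ for $i\in I_0$ and $K_j=I_0\cup F_j$. Let $S_j$ be the union of
the connected components of $K_j$ that meet $F_j$.

\begin{lemma}\label{lem:structure}
Let $\iota$ be a similarity.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $S_j$ is nonempty and of finite type, and $m_{i^*}=m_i$ on $S_j$.
The element $\theta_j=w_{S_j}w_{S_j\cap I_0}$ satisfies
$\theta_j\circ\iota=\iota\circ s'_j$.
\item There is a homomorphism $\Theta\colon\weyl'\to\weyl$ with
$\Theta(s'_j)=\theta_j$. If $(j_1,\dots,j_\ell)\in\rR(w)$, then
$\ell(\Theta(w))=\sum_k\ell(\theta_{j_k})$.
\end{enumerate}
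\end{lemma}

\begin{proof}
(i) The functional $h_i\circ\iota$ is nonnegative on $P'^+$. It therefore
vanishes on $\bigcap_k\ker h'_k$ and equals
$\sum_k\langle h_i,\lambda_k\rangle h'_k$. Let $\theta$ be the shortest
element with $\theta\lambda_j=\lambda_j-\beta_j$. Then $\beta_j$ is a
positive combination of the $\alpha_i$ with $i\in\supp(\theta)$. For
$k\ne j$, the weights $\lambda_j+\lambda_k$ and
$\lambda_j+\lambda_k-\beta_j$ are also conjugate. Comparing norms gives
$(\lambda_k,\beta_j)=0$, so $\supp(\theta)\subset K_j$. Hence $\theta$ fixes
$\iota(\ker h'_j)$, and $\theta\circ\iota=\iota\circ s'_j$.

In particular $\langle h_i,\theta\lambda_j\rangle=-m_i$ for $i\in K_j$. The
irreducible module of highest weight $\lambda_j$ for the subdiagram $K_j$
thus has a lowest weight and is finite-dimensional. It is nontrivial since
$\beta_j\ne0$. So $S_j$ is nonempty and of finite type, and
$\theta\lambda_j=w_{S_j}\lambda_j$. This gives $\theta=\theta_j$ and
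$m_{i^*}=m_i$.

(ii) By (i), $\theta_j$ is an involution that permutes the $\alpha_i$ with
$i\in I_0$. Let $\rho'=\sum_j\Lambda'_j$. The stabilizer of $\iota(\rho')$
is $\weyl_{I_0}$. Hence any product $\theta_{j_1}\cdots\theta_{j_\ell}$ is
the shortest element sending $\iota(\rho')$ to
$\iota(s'_{j_1}\cdots s'_{j_\ell}\rho')$, and $\Theta$ is well defined.
Suppose that $us'_j>u$, and let $h$ be a positive coroot with
$\theta_jh<0$. Then $h\circ\iota=ch'_j$ with $c>0$, so
$\langle\Theta(u)h,\iota(\rho')\rangle=c\langle uh'_j,\rho'\rangle>0$.
Thus $\Theta(u)h>0$ for all such $h$, which means that
$\ell(\Theta(u)\theta_j)=\ell(\Theta(u))+\ell(\theta_j)$.
\end{proof}

Conversely, similarities can be built from combinatorial data.

\begin{lemma}\label{lem:data}
Let $I=I_0\sqcup\bigsqcup_{j\in J}F_j$ and $K_j=I_0\cup F_j$. Let $m_i$ be
integers that are zero on $I_0$ and positive elsewhere, and put
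$\lambda_j=\sum_{i\in F_j}m_i\Lambda_i$. Let $P'$ be the set of
$\lambda\in P$ for which there are integers $\langle h'_j,\lambda\rangle$
with
\[
\langle h_i,\lambda\rangle=m_i\langle h'_j,\lambda\rangle\qquad(j\in J,\ i\in K_j).
\]
Suppose that $\theta_j\in\weyl_{K_j}$ and that each
$\beta_j=\lambda_j-\theta_j\lambda_j$ is a nonzero element of $P'$. Then
$(P',\beta_j,h'_j)$ is a symmetrizable Cartan datum, $s'_j$ is the
restriction of $\theta_j$, and the inclusion $P'\subset P$ is a similarity.
\end{lemma}

\begin{proof}
For $\lambda\in P'$, the weight
$\lambda-\langle h'_j,\lambda\rangle\lambda_j$ is orthogonal to all
$\alpha_i$ with $i\in K_j$. Hence
$\theta_j\lambda=\lambda-\langle h'_j,\lambda\rangle\beta_j$. Since
$(\beta_j,\beta_j)=2(\lambda_j,\beta_j)>0$, we also get
$\langle h'_j,\lambda\rangle=2(\lambda,\beta_j)/(\beta_j,\beta_j)$.
The support of $\beta_j$ meets $F_j$ and no other fiber. So the $\beta_j$
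are linearly independent, and $\langle h'_k,\beta_j\rangle\le0$ for
$k\ne j$.
\end{proof}

All our constructions take place in the subdiagram $\bigcup_jS_j$, so we
assume that $I=\bigcup_jS_j$ for any given similarity. We call $\iota$
\emph{regular} if $I_0=\varnothing$. We call it \emph{orthogonal} if, in
addition, no fiber contains an edge. In the orthogonal case
$\beta_j=\sum_{i\in F_j}m_i\alpha_i$, and Lemma~\ref{lem:data} recovers the
data of \cite[Section~5]{K96} and \cite{Jung26}.

\begin{example}\label{ex:similarities}
In (a)--(c) all nonzero multiplicities equal $1$.
\begin{enumerate}[label=(\alph*)]
\item In type $A_{2n}$, the fibers $\{j,2n+1-j\}$ give $\g'$ of type $C_n$.
\item In type $A_{dn-1}$, the fibers $\{dj\}$, $1\le j<n$, give $\g'$ of
type $A_{n-1}$.
\item In type $E_8$, let $I_0$ be the subdiagram of type $D_4$ and let the
fibers be singletons. Then $\g'$ has type $F_4$.
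\item In finite type, every nonzero $\lambda\in P^+$ with
$w_I\lambda=-\lambda$ gives a similarity with $\g'=\mathfrak{sl}_2$ and
$\iota(\Lambda')=\lambda$.
\end{enumerate}
\end{example}

\section{The similarity map on \texorpdfstring{$B(\infty)$ and $B(w)$}{B(infinity) and B(w)}}\label{sec:map}

\subsection{Saito reflections and parabolic decompositions}

For $K\subset I$, let $B_K\subset B(\infty)$ be generated from $\one$ by the
$\tf_i$ with $i\in K$. As a tensor factor, $B_K$ is regarded as a crystal
with $\ep_i=\varphi_i=-\infty$ for $i\notin K$. Every connected component of
$B(\infty)$ for the operators indexed by $K$ is isomorphic to $B_K$, up to a
shift of weights. One sees this by restricting $B(\lambda)$ to $K$ and
letting $\lambda$ grow.

Apply this to the starred operators. Every element of $B(\infty)$ is then
uniquely of the form $y\diamond c$, where $c\in B_K$, $\ep_i^*(y)=0$ for all
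$i\in K$, and
\[
y\diamond(\tf^*_{k_1}\cdots\tf^*_{k_n}\one):=\tf^*_{k_1}\cdots\tf^*_{k_n}y
\qquad(k_1,\dots,k_n\in K).
\]
We have $\ep_i^*(y\diamond c)=\ep_i^*(c)$ for $i\in K$. Part~(i) of the next
lemma is a well-known form of Kashiwara's embedding.

\begin{lemma}\label{lem:parabolic}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\Psi_K(y\diamond c)=y\otimes c$ is a strict embedding
$B(\infty)\to B(\infty)\otimes B_K$.
\item For $i\in K$ one has
$\tT_i(y\diamond c)=(\te_i^{\max}y)\diamond\bigl(\tf_i^{\,\varphi_i(y)}\tT_ic\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $|K|=1$ this is \cite[Theorem~2.2.1]{K93D}. Iterate that case along
a sequence $k_1,\dots,k_n$ that repeats a list of $K$ many times. On elements
of height below any prescribed bound, the resulting strict embedding has the
form
\[
y\diamond c\longmapsto y\otimes\zeta(c),\qquad
\zeta(c)\in B_{\{k_n\}}\otimes\cdots\otimes B_{\{k_1\}},
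\]
and the first $|K|$ factors of $\zeta(c)$ equal $\one$. So
$\ep_i(\zeta(c))\ge0=\varphi_i(\one)$ for $i\in K$. Taking $y=\one$, we see
that within this bound $\zeta$ is injective, preserves $\wt$ and $\ep_i$,
and commutes with $\tf_i$. Hence $\Psi_K$ has the same properties. It also
commutes with $\te_i$. This follows from the case of $\tf_i$ if
$\ep_i(y\otimes c)>0$. Otherwise $\te_i$ acts on $y$ and gives $0$.

(ii) The tensor product rule for $\Psi_{\{i\}}$ shows that
$\tT_ix=\te_i^{\max}(\tf_i^*)^nx$ for $n\gg0$. Put $c_n=(\tf_i^*)^nc$. For
large $n$ we have $\ep_i(c_n)\ge\varphi_i(y)\ge0$, and therefore
\[
\te_i^{\max}(y\otimes c_n)
=\te_i^{\max}y\otimes\tf_i^{\,\varphi_i(y)}\te_i^{\max}c_n .\qedhere
\]
\end{proof}

\subsection{Construction of the similarity map}

Fix a similarity $\iota$. Let $C_j$ be the finite crystal of highest weight
$\lambda_j$ for the subdiagram $K_j$, with highest element $u^+$ and lowest
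element $u^-$. Thus $\varphi_i(u^+)=\ep_i(u^-)=m_i$ for $i\in K_j$. For
$(k_1,\dots,k_d)\in\rR(\theta_j)$, put
\begin{equation}\label{eq:ns}
n_s=\langle h_{k_s},s_{k_{s+1}}\cdots s_{k_d}\lambda_j\rangle,\qquad
\bff_j=\tf_{k_1}^{\,n_1}\cdots\tf_{k_d}^{\,n_d}.
\end{equation}
Then $\bff_ju^+=u^-$.

\begin{definition}
A map $\Phi$ from a $\g'$-crystal to a $\g$-crystal $B$ is an
\emph{$\iota$-morphism} if the following hold for all $b$ and all $j\in J$.
\begin{enumerate}[label=(\alph*)]
\item $\wt\Phi(b)=\iota(\wt b)$ and $\ep_i(\Phi(b))=m_i\ep_j(b)$ for
$i\in K_j$, where $0\cdot(-\infty)=0$.
\item If $\tf_jb\ne0$, there is a map $\Phi_b\colon C_j\to B$ that sends
$i$-arrows to $i$-arrows for $i\in K_j$, with $\Phi_b(u^+)=\Phi(b)$,
$\Phi_b(u^-)=\Phi(\tf_jb)$, and
\[
\ep_i(\Phi_b(c))=m_i\ep_j(b)+\ep_i(c)\qquad(i\in K_j,\ c\in C_j).
\]
\end{enumerate}
\end{definition}

In the situation of (b) we have $\Phi(\tf_jb)=\bff_j\Phi(b)$. Comparing
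weights gives, for $i\in K_j$,
\[
\varphi_i(\Phi(b))=m_i\varphi_j(b),\qquad
\varphi_i(\Phi_b(c))=m_i(\varphi_j(b)-1)+\varphi_i(c).
\]

\begin{lemma}\label{lem:tensor}
A tensor product of two $\iota$-morphisms is an $\iota$-morphism.
\end{lemma}

\begin{proof}
Denote both morphisms by $\Phi$. Condition (a) follows from the formula for
$\ep_i$ on a tensor product. Suppose that $\tf_j(b_1\otimes b_2)\ne0$, and
let $i\in K_j$.

If $\varphi_j(b_1)>\ep_j(b_2)$, send $c$ to $\Phi_{b_1}(c)\otimes\Phi(b_2)$.
We have $\varphi_i(\Phi_{b_1}(c))\ge\ep_i(\Phi(b_2))+\varphi_i(c)$. Hence
$\tf_i$ acts on the first factor whenever $\tf_ic\ne0$, and $\ep_i$ is that
of the first factor. Since $\ep_j(b_1\otimes b_2)=\ep_j(b_1)$, condition (b)
holds.

If $\varphi_j(b_1)\le\ep_j(b_2)$, send $c$ to
$\Phi(b_1)\otimes\Phi_{b_2}(c)$. Now
$\varphi_i(\Phi(b_1))\le\ep_i(\Phi_{b_2}(c))$. So $\tf_i$ acts on the second
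factor, and the value of $\ep_i$ is
\[
\ep_i(\Phi_{b_2}(c))-m_i\langle h'_j,\wt b_1\rangle
=m_i\ep_j(b_1\otimes b_2)+\ep_i(c).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rank-one}
Put $\fz_j(n)=\fz^{\theta_j}(n\lambda_j)$. Then $\fz_j(n)^*=\fz_j(n)$, and
the map $\Upsilon_j\colon B'_{\{j\}}\to B_{K_j}$,
$\tf_j^{\,n}\one\mapsto\fz_j(n)$, is an injective $\iota$-morphism.
\end{lemma}

\begin{proof}
We work in the subdiagram $K_j$. There $\fz_j(n)$ is the lowest element of
$B(n\lambda_j)$, so $\ep_i(\fz_j(n))=nm_i$. This gives (a). It also shows
that $\fz_j(n)^*$ lies in $B(n\lambda_j)$. Having the lowest weight, it
equals $\fz_j(n)$.

The embedding $B((n+1)\lambda_j)\to B(n\lambda_j)\otimes C_j$ sends
$\fz_j(n)$ to $\fz_j(n)\otimes u^+$ and $\fz_j(n+1)$ to
$\fz_j(n)\otimes u^-$. All $\varphi_i$ vanish on the lowest element of
$B(n\lambda_j)$. Hence $c\mapsto\fz_j(n)\otimes c$ takes values in
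$B((n+1)\lambda_j)$ and satisfies (b).
\end{proof}

\begin{theorem}\label{thm:Upsilon}
There is a unique $\iota$-morphism $\Upsilon\colon B'(\infty)\to B(\infty)$
with $\Upsilon(\one)=\one$. It is injective and commutes with $*$. With
$\diamond$ taken for $K_j$, it satisfies
\begin{equation}\label{eq:diamond}
\Upsilon\bigl((\tf_j^*)^nb\bigr)=\Upsilon(b)\diamond\fz_j(n)
\qquad\text{if }\ep_j^*(b)=0 .
\end{equation}
\end{theorem}

\begin{proof}
An $\iota$-morphism on $B'(\infty)$ is determined by its value at $\one$,
because it intertwines $\tf_j$ with $\bff_j$.

Let $j_1,\dots,j_n$ repeat a list of $J$ many times. Iterate
Lemma~\ref{lem:parabolic}(i), using the sets $\{j_s\}$ for $\g'$ and the
sets $K_{j_s}$ for $\g$. As in the proof of that lemma, we obtain maps
\[
\zeta'\colon B'(\infty)\to B'_{\{j_n\}}\otimes\cdots\otimes B'_{\{j_1\}},\qquad
\zeta\colon B(\infty)\to B_{K_{j_n}}\otimes\cdots\otimes B_{K_{j_1}}.
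\]
Below any prescribed height, they are injective, preserve $\wt$ and the
functions $\ep$, and commute with the operators $\tf$. By
Lemmas~\ref{lem:tensor} and~\ref{lem:rank-one},
$T=\Upsilon_{j_n}\otimes\cdots\otimes\Upsilon_{j_1}$ is an injective
$\iota$-morphism, and it sends $\zeta'(\one)$ to $\zeta(\one)$. Hence, for
$n$ large compared with $t$,
\[
T\zeta'(\tf_{a_1}\cdots\tf_{a_t}\one)=\zeta(\bff_{a_1}\cdots\bff_{a_t}\one).
\]
It follows that
$\Upsilon(\tf_{a_1}\cdots\tf_{a_t}\one):=\bff_{a_1}\cdots\bff_{a_t}\one$ is
well defined and injective, and that it inherits (a) and (b) from $T$.

Both $\Psi_{K_j}\circ\Upsilon$ and
$(\Upsilon\otimes\Upsilon_j)\circ\Psi_{\{j\}}$ are $\iota$-morphisms that
send $\one$ to $\one\otimes\one$. They are therefore equal, which is
\eqref{eq:diamond}. Put $\bff_j^*=*\circ\bff_j\circ*$. By
Lemma~\ref{lem:rank-one}, $\fz_j(n+1)=\bff_j^*\fz_j(n)$. So
\eqref{eq:diamond} gives $\Upsilon\circ\tf_j^*=\bff_j^*\circ\Upsilon$, and
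$\Upsilon$ commutes with $*$.
\end{proof}

\subsection{PBW and string data of the image}

\begin{proposition}\label{prop:block}
Let $b\in B'(\infty)$ and $(k_1,\dots,k_d)\in\rR(\theta_j)$, and let $n_s$
be as in \eqref{eq:ns}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y_0=\Upsilon(b)$ and $y_s=\te_{k_s}^{\max}y_{s-1}$, then
\[
\ep_{k_s}(y_{s-1})=n_s\ep_j(b),\quad
\varphi_{k_s}(y_{s-1})=m_{k_s}\varphi_j(b),\quad
y_d=\Upsilon(\te_j^{\max}b).
\]
\item If $x_0=\Upsilon(b)$ and $x_s=\tT_{k_s}x_{s-1}$, then
\[
\ep^*_{k_s}(x_{s-1})=m_{k_s}\ep_j^*(b),\qquad x_d=\Upsilon(\tT_jb).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $e=\ep_j(b)$ and $b_0=\te_j^{\,e}b$. The element $\Upsilon(b_0)$ is
highest in its $K_j$-component. When this component is identified with
$B_{K_j}$, the element $\Upsilon(b)=\bff_j^e\Upsilon(b_0)$ becomes
$\fz_j(e)$. So \eqref{eq:frozen-data} gives the first and third identities,
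and
\[
\wt y_s=\iota(\wt b_0)-e(\lambda_j-s_{k_{s+1}}\cdots s_{k_d}\lambda_j).
\]
Since $\langle h'_j,\wt b_0\rangle=\varphi_j(b)+e$, we obtain
$\varphi_{k_s}(y_{s-1})=\langle h_{k_s},\wt y_s\rangle-en_s=m_{k_s}\varphi_j(b)$.

(ii) Put $p=\ep_j^*(b)$, $b_1=(\te_j^*)^pb$ and $p'=\varphi_j(b_1)$. Let
$y_s$ be the sequence of (i) for $b_1$. By \eqref{eq:diamond},
Lemma~\ref{lem:parabolic}(ii) and (i), we have $x_s=y_s\diamond c_s$, where
\[
c_0=\fz_j(p),\qquad c_s=\tf_{k_s}^{\,p'm_{k_s}}\,\tT_{k_s}c_{s-1}.
\]
This recursion takes place in the finite type diagram $S_j$. Append letters
of $I_0$ to obtain $(k_1,\dots,k_t)\in\rR(w_{S_j})$, and put
$k_{t+s}=k_s^*$. Note that $\fz_j(n)=\fz^{w_{S_j}}(n\lambda_j)$ and
$m_{k_{t+s}}=m_{k_s}$. By \eqref{eq:frozen-data} and \eqref{eq:rotate}, the
PBW datum of $c_s$ with respect to $(k_{s+1},\dots,k_{s+t})$ is
\[
(pm_{k_{s+1}},\dots,pm_{k_t},\ p'm_{k_{t+1}},\dots,p'm_{k_{t+s}}).
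\]
Hence $\ep^*_{k_s}(x_{s-1})=\ep^*_{k_s}(c_{s-1})=pm_{k_s}$. Since
$m_{k_s}=0$ for $d<s\le t$, we also get $c_d=\fz_j(p')$. Thus
$x_d=\Upsilon(\te_j^{\max}b_1)\diamond\fz_j(p')$, which equals
$\Upsilon(\tT_jb)$ by \eqref{eq:diamond}.
\end{proof}

Fix $w\in\weyl'$ and $\bfj=(j_1,\dots,j_\ell)\in\rR(w)$, and put
$v=\Theta(w)$. Replace each $j_k$ by any reduced expression of
$\theta_{j_k}$. By Lemma~\ref{lem:structure}, the result is a word
$\bfi=(i_1,\dots,i_L)\in\rR(v)$. Let $D_k$ be its $k$-th block of positions
and $L_k=\max D_k$. Define $\Gamma,\Sigma,\Xi\colon\Z^\ell\to\Z^L$ by
setting, for $r\in D_k$,
\begin{align*}
(\Gamma\bfa)_r&=m_{i_r}a_k,\\
(\Sigma\bfa)_r&=\langle h_{i_r},s_{i_{r+1}}\cdots s_{i_{L_k}}\lambda_{j_k}\rangle\,a_k,\\
(\Xi\bfa)_r&=\begin{cases}m_{i_r}a_k&\text{if }r^+\notin D_k,\\0&\text{if }r^+\in D_k.\end{cases}
\end{align*}

\begin{theorem}\label{thm:Bw}
For $b\in B'(w)$ one has $\Upsilon(b)\in B(v)$ and
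\[
\PBW_\bfi(\Upsilon(b))=\Gamma\,\PBW_\bfj(b),\qquad
\STR_\bfi(\Upsilon(b))=\Sigma\,\STR_\bfj(b).
\]
Moreover $\Upsilon(\fz^w(\lambda))=\fz^v(\iota(\lambda))$ for
$\lambda\in P'^+$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:block} to the blocks in turn. The Saito
recursion for $\Upsilon(b)$ ends at $\Upsilon(\one)=\one$, so
$\Upsilon(b)\in B(v)$, and both formulas follow. For the last assertion,
compare PBW data using \eqref{eq:frozen-data} and the equality
$\langle h_{i_r},\iota(\lambda)\rangle=m_{i_r}\langle h'_{j_k},\lambda\rangle$
for $r\in D_k$.
\end{proof}

\section{The localized similarity map and quantum twists}\label{sec:twist}

\subsection{Compatibility with quantum twists}

From now on we assume that $\supp(w)=J$, so that $\supp(v)=I$. This can
always be arranged by passing to subdiagrams. Define the injection
\[
\tU=\PBW_\bfi^{-1}\circ\Gamma\circ\PBW_\bfj\colon\LB'(w)\longrightarrow\LB(v).
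\]
By Theorem~\ref{thm:Bw} and the additivity of PBW data,
\begin{equation}\label{eq:localized}
\tU\bigl(b\cdot\fz^w(\lambda)\bigr)=\Upsilon(b)\cdot\fz^v(\iota(\lambda)).
\end{equation}
In particular $\tU$ does not depend on $\bfj$ or $\bfi$.

\begin{lemma}\label{lem:matrices}
One has $N_\bfi\Gamma=\Xi N_\bfj$. For $\bfa\in\Z^\ell$ and $r\in D_k$,
\begin{equation}\label{eq:MXi}
(M_\bfi\Xi\bfa)_r=\langle h_{i_r},s_{i_{r+1}}\cdots s_{i_{L_k}}\mu_k\rangle,
\qquad
\mu_k=\sum_{p\ge k}a_p\,\theta_{j_{k+1}}\cdots\theta_{j_p}\lambda_{j_p}.
\end{equation}
\end{lemma}

\begin{proof}
We use only three facts. A letter of $F_j$ occurs in exactly the blocks with
$j_k=j$. The multiplicities vanish outside the fibers. Finally,
$\langle h_i,\lambda_j\rangle$ equals $m_i$ for $i\in F_j$ and $0$
otherwise.

The entry $(N_\bfi\Gamma\bfa)_r$ vanishes if $m_{i_r}=0$ or $r^+\in D_k$.
Otherwise it equals $m_{i_r}(a_k-a_{k^+})$. This proves the first identity.

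For the second we may assume that $\bfa$ is a unit vector $\bfe_p$. Both
sides vanish for $r>L_p$. For $i\in F_{j_p}$ let $t$ be the last position of
$i$ in $D_p$. For all $r\le L_p$ we have
$(M_\bfi\bfe_t)_r=\langle h_{i_r},s_{i_{r+1}}\cdots s_{i_{L_p}}\Lambda_i\rangle$,
both sides being zero if $r>t$. Multiplying by $m_i$ and summing over $i$
gives \eqref{eq:MXi}.
\end{proof}

\begin{theorem}\label{thm:main}
For every similarity and every $x\in\LB'(w)$, one has
\begin{align*}
\PBW_\bfi(\tU x)&=\Gamma\,\PBW_\bfj(x),&\gR_\bfi(\tU x)&=\Xi\,\gR_\bfj(x),\\
\STR_\bfi(\tU x)&=\Sigma\,\STR_\bfj(x),&\gL_\bfi(\tU x)&=\Xi\,\gL_\bfj(x),
\end{align*}
and
\[
\tU(\cdual_wx)=\cdual_{\Theta(w)}(\tU x).
\]
\end{theorem}

\begin{proof}
The PBW formula is the definition of $\tU$. The string formula follows from
\eqref{eq:localized}, Theorem~\ref{thm:Bw} and the additivity of string
data.

In \eqref{eq:MXi} we have $\mu_k=\iota(\mu'_k)$, where
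$\mu'_k=\sum_{p\ge k}a_ps'_{j_{k+1}}\cdots s'_{j_p}\Lambda'_{j_p}$, and
$\langle h'_{j_k},\mu'_k\rangle=(M_\bfj\bfa)_k$. Hence $\mu_k$ and
$(M_\bfj\bfa)_k\lambda_{j_k}$ agree on every $h_i$ with $i\in K_{j_k}$.
Therefore $M_\bfi\Xi=\Sigma M_\bfj$. Together with
$N_\bfi\Gamma=\Xi N_\bfj$ and \eqref{eq:JP}, this gives both $g$-vector
formulas. Finally,
\[
\gL_\bfi(\tU\cdual_wx)=\Xi\,\gL_\bfj(\cdual_wx)=-\Xi\,\gR_\bfj(x)
=-\gR_\bfi(\tU x)=\gL_\bfi(\cdual_v\tU x),
\]
and $\gL_\bfi$ is injective.
\end{proof}

\begin{corollary}\label{cor:divides}
One has $x\eqfr x'$ if and only if $\tU x\eqfr\tU x'$. If $\PD(\Theta(w))$
is finite, then $\PD(w)$ divides it.
\end{corollary}

\begin{proof}
For $i\in F_{j_k}$, the last position of $i$ in $D_k$ is mutable exactly
when $k$ is. So $\Xi\bfa$ vanishes at the mutable positions exactly when
$\bfa$ does. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The specialization at \texorpdfstring{$q=1$}{q=1}}\label{subsec:classical}

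In this subsection $v$ is any element of full support and
$\bfi\in\rR(v)$. For the rest of the paper, basis elements and
$\eta=\eta_v$ are specialized at $q=1$. The resulting algebra $R_v$ is a
polynomial ring localized at the minors
$\qmC_i=\qmD(v\Lambda_i,\Lambda_i)$, so it is factorial. Put
\[
\Delta_i(x,y)=\qmD(s_{i_1}\cdots s_{i_y}\Lambda_i,\ s_{i_1}\cdots s_{i_x}\Lambda_i)
\qquad(0\le x\le y\le L).
\]
The PBW datum of $\Delta_i(x,y)$ is the indicator vector of the positions of
$i$ in $(x,y]$. For $a<b$ with $i_a=i_b=i$, we have
\cite[Theorem~1.17]{FZ99}
\begin{equation}\label{eq:T}
\Delta_i(a-1,b-1)\Delta_i(a,b)
=\Delta_i(a-1,b)\Delta_i(a,b-1)+\prod_{i'\ne i}\Delta_{i'}(a,b)^{-a_{i',i}}.
\end{equation}
By \cite[Theorem~6.1]{KiOy21},
\begin{equation}\label{eq:eta}
\eta(\Delta_i(0,y))=\qmC_i^{-1}\Delta_i(y,L).
\end{equation}
We also use the following facts.

\begin{enumerate}[label=(C\arabic*)]
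\item\label{C1} The ring $R_v$ is a cluster algebra with initial variables
$\qmD_p=\Delta_{i_p}(0,p)$ and inverted frozen variables $\qmC_i$
\cite{GLS11,GY21}. Its mutable cluster variables are pairwise non-associate
primes \cite{GLS13}. Let $\sB_\bfi=(b_{p,r})$ be the mutable part of the
exchange matrix. For mutable $p<r$,
\[
(b_{p,r},b_{r,p})=
\begin{cases}
(-1,1)&\text{if }r=p^+,\\
(-a_{i_p,i_r},\,a_{i_r,i_p})&\text{if }r<p^+<r^+,\\
(0,0)&\text{otherwise}.
\end{cases}
\]
In the second case we say that $p$ and $r$ \emph{interlace}.

\item\label{C2} For $a=1,\dots,L$ in turn, and for the positions $b>a$ of
$i=i_a$ in increasing order, replace $\Delta_i(a-1,b-1)$ by
$\Delta_i(a,b)$. These steps are mutations with exchange relations
\eqref{eq:T}. They lead from the initial cluster to the cluster of the
$\Delta_i(y,L)$; see \cite[Section~13]{GLS11} and \cite[Section~8]{Qin20}.

\item\label{C3} Let $\widehat y_p$ be the Laurent monomial in the $\qmD_r$
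given by the $p$-th column of the extended exchange matrix, which has full
rank. Then $\Gup(x)$ is $\qmD^{\gL_\bfi(x)}$ times a polynomial in the
$\widehat y_p$ with constant term $1$. It is also $\qmD^{\gR_\bfi(x)}$ times
such a polynomial in the $\widehat y_p^{-1}$; see
\cite[Theorem~9.5.1]{Qin20} and \cite[Section~3.3]{Jung26}.
\end{enumerate}

\begin{lemma}\label{lem:Oya}
If $b\in B(v)$, then all entries of $\STR_\bfi(\cdual_v^{-1}b)$ are
nonpositive.
\end{lemma}

\begin{proof}
Evaluate functions at $\exp(t_1f_{i_1})\cdots\exp(t_Lf_{i_L})$. Then
$\Gup(b)$ becomes a polynomial in $t_1,\dots,t_L$. By the Chamber Ansatz, in
the form of the main theorem of \cite{Oya19}, $\eta^{-1}(\qmD^\bfa)$ becomes
$t^{-M_\bfi\bfa}$. Hence $M_\bfi\bfa\le0$ for every exponent $\bfa$ in the
Laurent expansion of $\eta(\Gup(b))$. Take
$\bfa=\gL_\bfi(\cdual_v^{-1}b)$.
\end{proof}

\subsection{A converse}

We now assume no relation between the Cartan matrices $A'$ and $A$.

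\begin{theorem}\label{thm:converse}
Suppose that the diagram of $A'$ has no isolated vertex. For $j\in J$, let
$\theta_j\in\weyl$, $\bfi_j\in\rR(\theta_j)$ and
$0\ne\bfv_j\in\Z_{\ge0}^{\ell(\theta_j)}$, with
$\bigcup_j\supp(\theta_j)=I$. Assume the following for every $w\in\weyl'$ of
full support and length $\ell\le|J|+1$, and every $\bfj\in\rR(w)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The concatenation $\bfi=\bfi_{j_1}\cdots\bfi_{j_\ell}$ is a reduced
expression of an element $v$.
\item The map $\Phi\colon\LB'(w)\to\LB(v)$ given in PBW coordinates by
$\bfa\mapsto(a_1\bfv_{j_1},\dots,a_\ell\bfv_{j_\ell})$ satisfies
$\Phi\circ\cdual_w=\cdual_v\circ\Phi$.
\end{enumerate}
Then there is a similarity from a Cartan datum with matrix $A'$ such that
$\theta_j\in\Theta(s'_j)\weyl_{I_0}$ and the entry of $\bfv_j$ at each
letter $i$ is $m_i$. In particular, $\Phi=\tU$ if each $\theta_j$ is
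shortest in $\theta_j\weyl_{I_0}$.
\end{theorem}

\begin{proof}
First let $\bfj$ list every index once. All positions are frozen, so
$\cdual_w=-1$ in PBW coordinates. Let $x$ be the image under $\Phi$ of the
element with PBW datum $\bfe_k$. Then
$\PBW_\bfi(\cdual_vx)=-\PBW_\bfi(x)$ and $\cdual_v^2x=x$. By \eqref{eq:JP},
the left and right $g$-vectors of $x$ coincide, and both $g$-vectors of
$\cdual_vx$ equal $-\gR_\bfi(x)$. By \ref{C3}, $\Gup(x)$ and
$\Gup(\cdual_vx)$ are mutually inverse Laurent monomials in $R_v$. So
$N_\bfi\PBW_\bfi(x)$ vanishes at all mutable positions, by \ref{C1}. This
says that $\PBW_\bfi(x)_r$ depends only on the letter $i_r$.

Let $F_j$ be the set of letters at which $\bfv_j$ is positive, and let $m_i$
be the corresponding entries. We have shown that the $m_i$ are well defined
and that the letters of $F_j$ occur in no $\bfi_{j'}$ with $j'\ne j$. Let
$I_0$ be the set of remaining letters, with $m_i=0$. Put
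$\lambda_j=\sum_{i\in F_j}m_i\Lambda_i$ and
$\beta_j=\lambda_j-\theta_j\lambda_j$. The proof of
Lemma~\ref{lem:matrices} now applies to every word $\bfj$ in the statement.
It gives $\gR_\bfi\circ\Phi=\Xi\,\gR_\bfj$. By (ii) and \eqref{eq:JP}, we
also get $\gL_\bfi\circ\Phi=\Xi\,\gL_\bfj$.

Fix $j$, and take $\bfj=(j,j_2,\dots,j_{\ell-1},j)$, where the middle
letters list $J\setminus\{j\}$. This word is reduced because $j$ is not
isolated. Let $y=\tf_j\one$, so that $\Gup(y)=\qmD_1$. By \eqref{eq:T} and
\eqref{eq:eta},
\[
\eta_w(\qmD_1)=\qmD^{-\bfe_1}+\qmD^{-\bfa},\qquad
\bfa=(1,a'_{j_2,j},\dots,a'_{j_{\ell-1},j},1).
\]
Since $\gR_\bfj(\cdual_w^{-1}y)=-\bfe_1$, we have
$\gL_\bfj(\cdual_w^{-1}y)=-\bfa$. The element
$\Phi(y)=\fz^{\theta_j}(\lambda_j)$ lies in $B(v)$ and has weight
$-\beta_j\ne0$. So the vector
\[
(d_r)_r:=M_\bfi\Xi\bfa=-\STR_\bfi(\cdual_v^{-1}\Phi(y))
\]
satisfies $\sum_rd_r\alpha_{i_r}=\beta_j$, and it is nonnegative by
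Lemma~\ref{lem:Oya}.

In \eqref{eq:MXi} we have $\mu_\ell=\lambda_j$, so the last block alone
contributes $\beta_j$ to this sum. Hence $d_r=0$ on all other blocks. For
$k<\ell$, descending induction on $r\in D_k$ gives
$\langle h_{i_r},\mu_k\rangle=0$. Thus $\theta_{j_k}\mu_k=\mu_k$, and
\[
\mu_k=\theta_j\lambda_j+\sum_{k\le p<\ell}a_p\lambda_{j_p}\qquad(k<\ell).
\]
Each $i\in I$ occurs in some block $D_k$ with $k<\ell$. Then $h_i$ kills
$\mu_k$ and every $\lambda_{j_p}$ with $p<k$. It therefore kills
\[
\mu_1=\sum_{j'\in J}a'_{j',j}\lambda_{j'}-\beta_j .
\]
So $\beta_j$ lies in the lattice $P'$ of Lemma~\ref{lem:data}, and
$\langle h'_{j'},\beta_j\rangle=a'_{j',j}$. That lemma gives the required
similarity. Finally, $\Theta(s'_j)^{-1}\theta_j$ fixes
$\sum_{j'}\lambda_{j'}$, so it lies in $\weyl_{I_0}$.
\end{proof}

Isolated vertices must be excluded. For $\g'=\mathfrak{sl}_2$, the map
$a\mapsto\fz^v(a\lambda)$ commutes with twists for all $v$ and $\lambda$.

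\section{Periods and Coxeter groups}\label{sec:periods}

\subsection{Periods and cluster automorphisms}

Let $\sB$ be a skew-symmetrizable matrix. The combinatorics of its clusters
does not depend on the coefficients, and a cluster determines its seed. The
seeds that contain given cluster variables form a connected subgraph of the
exchange graph. For these facts see \cite{GSV08} and
\cite[Proposition~6.1 and Theorem~6.2]{CL20}.

A \emph{cluster automorphism} is a permutation of the mutable cluster
variables that maps clusters to clusters and preserves exchange matrices.
An isomorphism between the exchange matrices of two seeds extends uniquely
to a cluster automorphism. When $\sB$ has a reddening sequence, the
Donaldson--Thomas transformation $\DT$ is the cluster automorphism that
sends the $p$-th initial variable to the variable with $g$-vector
$-\bfe_p$. It does not depend on the initial seed, so it commutes with all
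cluster automorphisms; see \cite{GS18} and \cite[Section~5]{Qin20}. For a
block diagonal matrix it acts on each block separately.

By \cite[Section~9.4]{Qin20}, $\eta_v^{-1}$ acts on the cluster variables of
$R_v$ as $\DT$, up to frozen monomials, and it maps the
$\widehat y$-variables of a seed to those of the image seed.

\begin{lemma}\label{lem:DT}
The period $\PD(v)$ is the order of $\DT$ for $\sB_\bfi$.
\end{lemma}

\begin{proof}
If $\cdual_v^n$ is trivial modulo $\eqfr$, then $\DT^n$ fixes every initial
variable, by \ref{C1}. Conversely, let $\DT^n=1$. Then $\eta_v^{-n}$ fixes
each $\widehat y_p$ and multiplies each $\qmD_p$ by a frozen monomial. By
\ref{C3}, $\cdual_v^n$ preserves the mutable part of $\gL_\bfi$.
\end{proof}

\subsection{An obstruction to periodicity}

\begin{theorem}\label{thm:obstruction}
Suppose that $\bfi\in\rR(v)$ has a subword $(i,i',i,i')$ with $i\ne i'$ and
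$a_{i,i'}a_{i',i}\ge4$. Then $\PD(v)=\infty$.
\end{theorem}

\begin{proof}
Suppose that $m=\PD(v)$ is finite.

\emph{Step 1: a size function.} For nonzero $f\in R_v$, let $\mathrm{wd}(f)$
be the mean width of the Newton polytope of $f$, as a Laurent polynomial in
$\qmD_1,\dots,\qmD_L$. Mean width is additive under Minkowski sums and
strictly increasing under inclusion. Put
\[
\nu(f)=\sum_{t=0}^{m-1}\mathrm{wd}(\eta^tf).
\]
Then $\nu\ge0$ and $\nu(fg)=\nu(f)+\nu(g)$, and $\nu$ vanishes on frozen
monomials. By periodicity, $\nu(\eta f)=\nu(f)$ for every cluster variable
$f$.

Write $f\prec g$ if $0<f<g$ wherever all $\qmD_p$ are positive real numbers.
Cluster variables are positive there, so $\eta$ preserves this relation. If
$f\prec g$, then comparing growth along generic rays shows that the Newton
polytope of $f$ lies in that of $g$. So $\nu(f)\le\nu(g)$, with strict
inequality if the two polytopes differ.

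\emph{Step 2: extension of the minors.} Extend $\bfi$ by $i_{r+L}=i_r$. For
each $c\in I$, extend $\Delta_c$ to the strip $0\le x\le y\le x+L$ by
\[
\Delta_c(y,x+L)=\qmC_c\,\eta(\Delta_c(x,y)).
\]
For $x=0$ this agrees with \eqref{eq:eta}. The strip is the union of the
images of the triangle $0\le x\le y\le L$ under the iterates of
$(x,y)\mapsto(y,x+L)$. On the $n$-th image, $\Delta_c$ is obtained by
applying $\eta^n$ and multiplying by a fixed frozen monomial. Every unit
square of the strip lies in one of these images. Hence $\Delta_c(x,y)$ does
not change when $x$ or $y$ passes a letter other than $c$. Moreover, for
$1\le a<b<a+L$ with $i_a=i_b=c$, equation \eqref{eq:T} gives
\begin{equation}\label{eq:chi}
\chi(a,b):=\frac{\Delta_c(a-1,b-1)\Delta_c(a,b)}{\Delta_c(a-1,b)\Delta_c(a,b-1)}
=1+\frac{u\prod_{c'\ne c}\Delta_{c'}(a,b)^{-a_{c',c}}}{\Delta_c(a-1,b)\Delta_c(a,b-1)}
\end{equation}
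for some frozen monomial $u$. By \ref{C1} and \ref{C2}, the numerator and
the denominator of the last fraction are coprime in $R_v$.

\emph{Step 3: the inequalities.} Choose $0\le x_0<x_1<\cdots$ such that each
interval $(x_{s-1},x_s]$ contains one of the letters $i,i'$, called $c_s$,
but not the other, and such that $c_s\ne c_{s+1}$. By the hypothesis on
$\bfi$, we can arrange that $x_3\le L$ and that $x_{s+n}=x_s+L$ for an even
number $n\ge4$. Put $f_s=\Delta_{c_s}(x_{s-1},x_s)$. Then
$f_{s+n}=\eta^2f_s$, so $\nu(f_{s+n})=\nu(f_s)$.

Let $s\ge2$, $c=c_{s-1}=c_{s+1}$ and $g_s=\Delta_c(x_{s-2},x_{s+1})$. Let
$a$ and $b$ run over the positions of $c$ in $(x_{s-2},x_{s-1}]$ and in
$(x_s,x_{s+1}]$, respectively. Since $\Delta_c(x_{s-1},x_s)=1$, telescoping
gives
\[
\prod_{a,b}\chi(a,b)=f_{s-1}f_{s+1}/g_s .
\]
For all these pairs we have $\Delta_{c_s}(a,b)=f_s$. Put
$d_s=f_{s-1}f_{s+1}-g_s$. By \eqref{eq:chi} and factoriality, $d_s$ is
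divisible in $R_v$ by $f_s^{|a_{c_s,c}|}$. Also
$d_s\prec f_{s-1}f_{s+1}$, because each $\chi(a,b)$ exceeds $1$ at positive
points. Therefore
\begin{equation}\label{eq:subadditive}
|a_{c_s,c}|\,\nu(f_s)\le\nu(d_s)\le\nu(f_{s-1})+\nu(f_{s+1}).
\end{equation}

For $s=2$ the second inequality is strict. Indeed, since $x_3\le L$, the PBW
datum of $g_2$ is the sum of those of $f_1$ and $f_3$. The same then holds
for right $g$-vectors. By \ref{C3}, the right $g$-vector of $g_2$ is a vertex
of the Newton polytope of $f_1f_3$, and the corresponding term cancels in
$d_2$.

Let $\nu_i$ and $\nu_{i'}$ be the sums of $\nu(f_s)$ over one period, taken
over $c_s=i$ and over $c_s=i'$. Summing \eqref{eq:subadditive} gives
\[
|a_{i,i'}|\,\nu_i\le2\nu_{i'},\qquad|a_{i',i}|\,\nu_{i'}\le2\nu_i,
\]
and one of these is strict. As $\nu_i,\nu_{i'}\ge0$, this forces
$a_{i,i'}a_{i',i}<4$, a contradiction.
\end{proof}

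\begin{corollary}\label{cor:Coxeter}
Two symmetrizable Cartan matrices with the same Coxeter matrix give the same
period $\PD(v)$ for every $v$.
\end{corollary}

\begin{proof}
Fix $\bfi\in\rR(v)$. If Theorem~\ref{thm:obstruction} applies, both periods
are infinite. Otherwise, by \ref{C1}, the two exchange matrices have the
same signs and the same products $b_{p,r}b_{r,p}$. Each is conjugate, by a
positive diagonal matrix, to the matrix with entries
$\operatorname{sgn}(b_{p,r})|b_{p,r}b_{r,p}|^{1/2}$. So they are conjugate
to each other by a positive diagonal matrix $E$. Mutation commutes with this
conjugation, so their $C$-matrices along any mutation sequence are conjugate
by $E$ too.

By \ref{C2} and \eqref{eq:eta}, $\DT^n$ is given in both cases by the same
mutation sequence and the same relabeling. It is trivial exactly when the
$C$-matrix of that sequence is the permutation matrix of the relabeling
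\cite{Nak21}. An integral conjugate of a permutation matrix by $E$ is that
same permutation matrix. Hence the two transformations have the same order,
and Lemma~\ref{lem:DT} applies.
\end{proof}

\section{Periods under regular similarities}\label{sec:ratio}

\begin{theorem}\label{thm:ratio}
Let $\iota$ be a regular similarity and $w\in\weyl'$. Then $\PD(w)$ is
finite if and only if $\PD(\Theta(w))$ is finite. In that case
$\PD(\Theta(w))/\PD(w)$ is an integer dividing $6$. It divides $2$ if
$\iota$ is orthogonal, and more generally if every $j$ whose fiber contains
an edge occurs at least twice in a fixed reduced expression of $w$.
\end{theorem}

In view of Corollary~\ref{cor:divides}, we assume during the proof that
$m=\PD(w)$ is finite. We keep the notation $v,\bfj,\bfi,D_k$ of
Section~\ref{sec:map}. Note that now $\theta_j=w_{F_j}$.

\subsection{Linked indices}

Call distinct $j,j'\in J$ \emph{linked} if $a'_{j,j'}\ne0$ and $\bfj$ has
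interlacing mutable positions with these letters. Call $j$ linked if it is
linked to some $j'$. For $i\in F_j$ we have
\begin{equation}\label{eq:neighbor}
\langle h_i,\beta_{j'}\rangle=m_ia'_{j,j'},
\end{equation}
and $\beta_{j'}$ has support $F_{j'}$. So each vertex of $F_j$ has a
neighbor in $F_{j'}$ if $a'_{j,j'}\ne0$, and none has one otherwise.

By \ref{C1}, both $\sB_\bfj$ and $\sB_\bfi$ are therefore block diagonal.
There is one block for each unlinked $j$, and one block for all linked
indices together. We write $\sB^\circ$ for the linked block of $\sB_\bfi$.

\begin{lemma}\label{lem:unlinked}
Let $j$ be unlinked. The order of $\DT$ on the corresponding block of
$\sB_\bfi$ divides $6m$. It divides $2m$ if $j$ occurs at least twice in
$\bfj$ or if $F_j$ contains no edge.
\end{lemma}

\begin{proof}
Let $j$ occur $n$ times. Its block in $\sB_\bfj$ has type $A_{n-1}$, and
$\DT$ rotates the diagonals of an $(n+2)$-gon. So $2\mid m$ if $n=2$, and
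$(n+2)\mid m$ if $n\ge3$.

Its block in $\sB_\bfi$ is the exchange matrix of the positive braid
$\delta^n$, where $\delta$ is the lift of $w_{F_j}$. By
\cite[Theorem~5.1]{SW21}, if a positive braid $\beta$ of finite type
satisfies $\beta^p=\delta^{2r}$, then the order of its $\DT$ divides
$2(p+r)$. So our order divides $6$ for $n=1$, divides $4$ for $n=2$, and
divides $2(n+2)$ for $n\ge3$. If $n=1$ and $F_j$ has no edge, the block is
empty.
\end{proof}

\begin{lemma}\label{lem:A2}
If $j$ is linked, every component of $F_j$ has type $A_1$ or $A_2$.
\end{lemma}

\begin{proof}
Let $j'$ be linked to $j$. By Theorem~\ref{thm:obstruction},
$\langle s'_j,s'_{j'}\rangle$ has a longest element $u$, of length at most
$6$. Every index in $F_j\cup F_{j'}$ is a descent of $\Theta(u)$. So this
diagram has finite type, with longest element $\Theta(u)$. Let $Y$ be a
component of $F_j$, and let $Z\supset Y$ be a component of
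$F_j\cup F_{j'}$. Lemma~\ref{lem:structure}(ii) gives
\begin{equation}\label{eq:count}
\ell(w_Z)\le3\bigl(\ell(w_{Z\cap F_j})+\ell(w_{Z\cap F_{j'}})\bigr).
\end{equation}
By \eqref{eq:neighbor}, every vertex of $Y$ has a neighbor in
$Z\setminus Y$.

If $Y$ contains a multiple edge, then $Z$ has type $F_4$ and $Y$ has type
$B_2$. Then \eqref{eq:count} reads $24\le18$. Suppose next that $Y$ is
simply laced and $|Y|\ge3$. A vertex with two neighbors in $Y$ must be the
branch vertex of $Z$. So $Y$ has type $A_3$, $Z$ has type $E_n$, and
$Z\setminus Y$ has type $A_1\times A_1\times A_{n-5}$. For $n=6,7,8$, the
left side of \eqref{eq:count} is $36,63,120$, while the right side is at
most $27,33,42$. Both cases are impossible.
\end{proof}

\subsection{The linked block}

Let $X$ be the following graph. Its vertices are the elements of the fibers
of linked indices. Its edges are the Dynkin edges that lie in one such fiber
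or join the fibers of two indices linked to each other. Let $G$ be the group
of automorphisms of $X$ that preserve each fiber and the Cartan entries on
the edges of $X$.

The initial variables of $\sB^\circ$ are of two kinds. For $k$ mutable with
$j_k$ linked, there are the variables
\[
x_{k,i}=\Delta_i(0,L_k)\qquad(i\in F_{j_k}).
\]
Next let $k$ be any position with $j_k$ linked, and let
$\{i,\bar\imath\}$ be a component of $F_{j_k}$ of type $A_2$. The block
$D_k$ contains either $(i,\bar\imath,i)$ or $(\bar\imath,i,\bar\imath)$. The
first of these three letters gives a variable $y_{k,i}$ or
$y_{k,\bar\imath}$, respectively. Mutation at this variable is the braid
move, and it interchanges $y_{k,i}$ and $y_{k,\bar\imath}$.

We call the seeds obtained from the various choices of $\bfi$ \emph{block
seeds}. By the connectedness result of \cite{CL20}, they are exactly the
seeds that contain all $x_{k,i}$. By \ref{C1}, every block seed has the
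following properties.
\begin{enumerate}[label=(\alph*)]
\item If $j_k\ne j_{k'}$, the entry at $(x_{k,i},x_{k',i'})$ is
$\pm a_{i,i'}$ when $k$ and $k'$ interlace, and $0$ otherwise. The sign
depends only on $k$ and $k'$.
\item If $i$ is isolated in its fiber, then $x_{k,i}$ is adjacent to
$x_{k^+,i'}$ exactly when $i'=i$.
\item The column of $y_{k,i}$ is the formal sum
\[
(x_{k,i}-x_{k,\bar\imath})-(x_{k^-,i}-x_{k^-,\bar\imath}).
\]
Here $k^-$ is the previous position of $j_k$, and undefined terms are
omitted. This column is nonzero, since $j_k$ occurs at least twice.
\end{enumerate}
For $\tau\in G$, applying $\tau$ to the letters of $\bfi$ gives another
block seed with the same exchange matrix. We obtain a cluster automorphism
$\widehat\tau$ with $\widehat\tau(x_{k,i})=x_{k,\tau(i)}$ and
$\widehat\tau(y_{k,i})=y_{k,\tau(i)}$.

\begin{lemma}\label{lem:sigma}
Let $\phi=\DT^m$ for the matrix $\sB^\circ$. There is a central element
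$\sigma\in G$ such that $\phi(x_{k,i})=x_{k,\sigma(i)}$ and
$\phi^2=\widehat\sigma^2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Bw}, $\tU$ sends the $k$-th initial variable for $w$ to
$\prod_{i\in F_{j_k}}x_{k,i}^{m_i}$. By Theorem~\ref{thm:main}, $\eta_v^m$
fixes this product up to a frozen monomial. Unique factorization gives
$\phi(x_{k,i})=x_{k,\sigma_k(i)}$ for a permutation $\sigma_k$ of $F_{j_k}$.
Hence $\phi$ permutes the block seeds and the variables $y_{k,i}$.

By (c), $\sigma_k$ permutes the components of type $A_2$. By (b) and (c),
$\sigma_k=\sigma_{k^+}$ whenever both are defined. So the $\sigma_k$ form a
single permutation $\sigma$, and $\sigma\in G$ by (a). Since $\phi$ commutes
with every $\widehat\tau$, the element $\sigma$ is central.

The automorphism $\epsilon=\widehat\sigma^{-1}\phi$ fixes all $x_{k,i}$, so
it preserves the columns in (c). Two distinct variables $y$ have the same
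column only if they are $y_{k,i}$ and $y_{k^+,\bar\imath}$, where $j_k$
occurs exactly twice. Hence $\epsilon^2=1$. As $\phi$ commutes with
$\widehat\sigma$, we get $\phi^2=\widehat\sigma^2$.
\end{proof}

Lemmas~\ref{lem:unlinked} and~\ref{lem:sigma} show that $\PD(v)$ is finite.
We write $\PD(v)=rm$.

\begin{lemma}\label{lem:cycles}
The automorphism $\sigma$ fixes every vertex that lies on a cycle of $X$.
\end{lemma}

\begin{proof}
Fix an oriented edge $(a,b)$ of $X$ joining different fibers. Put
$\omega(a,b)=1$ and $\omega(b,a)=-1$, and put $\omega=0$ on all other pairs
in $I\times I$. For $N\ge2$, define a symmetrizable Cartan matrix on
$I\times\Z/N$. Its entry at $((i,n),(i',n'))$ is $a_{i,i'}$ if
$n'=n+\omega(i,i')$, and $0$ otherwise.

By Lemma~\ref{lem:data}, the fibers $\{i\}\times\Z/N$ with multiplicities
$1$ define an orthogonal similarity from the matrix $A$. Likewise the fibers
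$F_j\times\Z/N$ with multiplicities $m_i$ define a regular similarity from
$A'$. These send $v$ and $w$, respectively, to the same element
$\widetilde v$.

Apply Lemma~\ref{lem:sigma} to the second similarity. It gives an
automorphism $\widetilde\sigma$ of the $N$-fold covering of $X$ defined by
$\omega$, and $\widetilde\sigma$ commutes with the deck group $\Z/N$. The
first similarity sends $x_{k,i}$ to $\prod_nx_{k,(i,n)}$. So
$\widetilde\sigma$ lifts $\sigma$, by Theorem~\ref{thm:main} and unique
factorization.

A closed path $\gamma$ in $X$ starting at $i$ lifts to a path from $(i,0)$
to $(i,\omega(\gamma))$. Applying $\widetilde\sigma$ gives
$\omega(\sigma\gamma)\equiv\omega(\gamma)\pmod N$. Since $N$ and $(a,b)$ are
arbitrary, the $1$-cycle $\sigma\gamma-\gamma$ is supported on edges inside
fibers. These edges are disjoint by Lemma~\ref{lem:A2}, so
$\sigma\gamma=\gamma$ as $1$-cycles. Thus $\sigma$ acts on every simple
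cycle by a rotation.

Let $\gamma$ be a simple cycle of length $|\gamma|$, and choose the edge
$(a,b)$ on $\gamma$. Let $Q$ be a connected component of $\sB_\bfi$ that
contains a variable $x_{k,a}$. The initial variables for $\widetilde v$ over
$Q$ can be written $z_{p,n}$ with $p\in Q$ and $n\in\Z/N$. By
Theorem~\ref{thm:main} and unique factorization, $\DT^{rm}$ permutes the
$z_{p,n}$ for each fixed $p$. It commutes with the deck group, so it sends
$z_{p,n}$ to $z_{p,n+c_p}$ for some $c_p\in\Z/N$. If $p$ and $p'$ are
adjacent, then $z_{p,n}$ is adjacent to $z_{p',n'}$ only for
$n'=n+\omega(i_p,i_{p'})$. Hence $c_p=c$ is constant on $Q$.

We claim that $|Q|c=0$. Set the frozen variables to $1$ and use the
coordinates $\log z_{p,n}$. At a deck-invariant point, the Jacobian of a
deck-equivariant map is a $Q\times Q$ matrix over the commutative ring
$\R[\Z/N]=\R[\xi]/(\xi^N-1)$. Consider the sequence \ref{C2} for
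$\widetilde v$. The exchange relations for a letter $(i,n)$ involve no
variable with a letter $(i,n')$, $n'\ne n$. So the sequence can be regrouped
into steps that mutate one deck orbit at a time. The Jacobian of such a step
differs from the identity in one row, and the diagonal entry of that row is
$-1$. By \eqref{eq:eta}, the final relabeling preserves letters, so its
Jacobian is a permutation matrix on $Q$. Hence the Jacobian of $\DT^{rm}$
has determinant $\pm1$. But this Jacobian is the scalar matrix
$\xi^{\pm c}$. This proves the claim.

It follows that $\widetilde\sigma^{r|Q|}$ fixes $(a,0)$. The preimage of
$\gamma$ is a single cycle of length $N|\gamma|$, which $\widetilde\sigma$
rotates by some number $t$ of steps. Thus $N|\gamma|$ divides $r|Q|t$.
Taking $N=2r|Q|$, we find that $|\gamma|$ divides $t$. So $\sigma$ fixes
$\gamma$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
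Let $G_0\subset G$ be the subgroup that fixes all vertices on cycles of $X$.
By Lemmas~\ref{lem:sigma} and~\ref{lem:cycles}, $\sigma$ lies in the center
of $G_0$. Delete from $X$ all edges that lie on cycles. Label the remaining
oriented edges by their Cartan entries and the vertices by their fibers, and
give each vertex on a cycle a label of its own. Then $G_0$ is the full
automorphism group of this finite labeled forest.

By Jordan's classical description, such a group is built from the trivial
group by direct products and wreath products $H\wr\mathfrak S_n$. The center
of $H\wr\mathfrak S_n$ is isomorphic to that of $H$ if $H\ne1$, and it has
order at most $2$ if $H=1$. By induction, $\sigma^2=1$.

Lemma~\ref{lem:sigma} now gives $\DT^{2m}=1$ on $\sB^\circ$. By
Lemmas~\ref{lem:DT} and~\ref{lem:unlinked}, $\PD(v)$ divides $6m$, and it
divides $2m$ under the additional hypothesis. By
Corollary~\ref{cor:divides}, $m$ divides $\PD(v)$.
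\end{proof}

\begin{example}\label{ex:sharp}
The longest elements in types $A_1,A_2,B_2,A_3$ have cluster types
$\varnothing,A_1,B_2,A_3$, so their periods are $1,2,3,6$. Take
Example~\ref{ex:similarities}(d) with $\lambda=\sum_i\Lambda_i$, and let $w$
be the simple reflection. Then $\PD(w)=1$ and $\Theta(w)=w_I$, so all four
ratios occur. For the orthogonal similarity from $B_2$ to $A_3$, a Coxeter
element gives the ratio $1$ and the longest element gives the ratio $2$.

Regularity cannot be dropped. Take Example~\ref{ex:similarities}(d) in type
$G_2$ with $\lambda=\Lambda_1$. Again $\PD(w)=1$, and now
$\Theta(w)=s_1s_2s_1s_2s_1$. Mutation at the first position turns $\sB_\bfi$
into a path whose two edges have weights $|b_{p,r}b_{r,p}|=1$ and $3$. This
is a tree of affine type. Its $\DT$ is a shift along the bipartite belt,
which has infinite order by \cite[Theorem~8.8]{FZ07}. Hence
$\PD(\Theta(w))=\infty$.
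\end{example}

\begin{remark}
Theorem~\ref{thm:ratio} also compares the orders of $\DT$ for an arbitrary
word $\bfj$ and its expansion, and so it applies to positive braids. Insert
a new letter $*_p$ between $j_p$ and $j_{p+1}$. Add $*_p$ to $I$ as a
singleton fiber of multiplicity $1$, with $a_{i,*_p}=-m_i$ and
$a_{*_p,i}=-m_i(\alpha_i,\alpha_i)/2$ for the old indices $i$, and with no
edges between new letters. Lemma~\ref{lem:data} gives a regular similarity.
The new word is reduced, because each of its roots after the first has a
positive coefficient at the most recent new letter. Each new letter occurs
once, so the mutable exchange matrices do not change.
\end{remark}

\end{document}
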